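\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\spa}{\mathrm{sparse}}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Non-degenerate operators and sparse bounds]{An elementary route from non-degenerate operators to sparse bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

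\begin{abstract}
Nieraeth showed that all Calder\'on-Zygmund operators are bounded on an order-continuous Banach function space with the Fatou property as soon as one non-degenerate linear operator is, or as soon as the averaging operators satisfy a square function estimate. We give a short proof that needs no Euclidean structures, Grothendieck inequality, weighted estimates, or order-continuity. It recovers the quadratic bound for sparse operators in terms of the square function constant. The bound in terms of the non-degenerate operator was also stated with exponent $2$. We show that this is false, and that the exponent $4$ given by our proof is optimal.
\end{abstract}

\keywords{Banach function space, Hardy-Littlewood maximal operator, sparse operators, Calder\'on-Zygmund operators}
\subjclass[2020]{Primary: 42B25; Secondary: 42B20, 46E30}

\maketitle

\section{Introduction}

\subsection{Testing a space with one operator}
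This note is concerned with the following question.
\begin{equation}\tag{P}\label{P}
\begin{array}{c}
\text{\emph{How little has to be checked in order to know that every Calder\'on-Zygmund}}\\
\text{\emph{operator is bounded on a given Banach function space $X$?}}
\end{array}
\end{equation}
The known answers pass through two positive operators. With $\langle f\rangle_Q$ denoting the mean of $f$ over a cube $Q\subseteq\R^d$, these are
\[
Mf:=\sup_Q\,\langle|f|\rangle_Q\ind_Q,\qquad A_{\mc{S}}f:=\sum_{Q\in\mc{S}}\langle|f|\rangle_Q\ind_Q.
\]
Here $\mc{S}$ is \emph{sparse}, meaning that its cubes $Q$ contain pairwise disjoint sets $E_Q$ with $|E_Q|\geq\frac12|Q|$. We call a linear operator $T$ \emph{bounded on $X$} if $\|Tf\|_X\lesssim\|f\|_X$ for $f\in X\cap L^\infty_c(\R^d)$, and we write $\|T\|_{X\to X}$ for the best constant. If $X$ is order-continuous, then this subspace is dense and we recover the usual notion. A first answer to \eqref{P} is the following result, whose hard part is due to Rutsky \cite{Ru18}.

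\begin{theorem}\label{thm:rutsky}
For a Banach function space $X$ over $\R^d$ with the Fatou property, these four conditions are equivalent:
\begin{enumerate}[(i)]
\item\label{it:cz} every Calder\'on-Zygmund operator is bounded on $X$;
\item\label{it:riesz} the Riesz transforms $R_1,\ldots,R_d$ are bounded on $X$;
\item\label{it:max} $M$ is bounded on $X$ and on its K\"othe dual $X'$;
\item\label{it:sparse} $[X]_{\spa}:=\sup_{\mc{S}\text{ sparse}}\|A_{\mc{S}}\|_{X\to X}<\infty$.
\end{enumerate}
\end{theorem}

Following Stein \cite[p.~211]{St93}, a linear operator $T$ is \emph{non-degenerate with constant $c>0$} if to each $\ell>0$ corresponds a vector $x_\ell\in\R^d$ such that
\begin{equation}\label{eq:nondeg}
|Tf|\geq c\,\langle f\rangle_Q\quad\text{on }(Q+x_\ell)\cup(Q-x_\ell)
\end{equation}
whenever $Q$ is a cube of side length $\ell$ and $f\geq0$ is integrable and supported in $Q$. Under convexity and concavity assumptions on $X$, Rutsky \cite{Ru14, Ru15} showed that it is enough to test one Calder\'on-Zygmund operator which is non-degenerate together with its adjoint. Nieraeth \cite[Theorem~A]{Ni24} weakened the assumptions on $X$ to order-continuity, dropped those on the kernel and the adjoint, and found a further equivalent condition. We prove her theorem in the following form.

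\begin{TheoremLetter}\label{thm:A}
Let $X$ be a Banach function space over $\R^d$ with the Fatou property. Conditions \ref{it:cz}--\ref{it:sparse} are equivalent to each of the following:
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item\label{it:nondeg} some non-degenerate linear operator $T$ is bounded on $X$;
\item\label{it:square} there is a finite constant, the least of which we denote by $[X]_{\sq}$, such that
\[
\Big\|\Big(\sum_{Q\in\mc{F}}\langle|f_Q|\rangle_Q^2\ind_Q\Big)^{\frac12}\Big\|_X\leq[X]_{\sq}\Big\|\Big(\sum_{Q\in\mc{F}}|f_Q|^2\Big)^{\frac12}\Big\|_X
\]
for every finite collection of cubes $\mc{F}$ and all $f_Q\in X$.
\end{enumerate}
When these hold,
\begin{equation}\label{eq:quadratic}
[X]_{\spa}\lesssim_d[X]_{\sq}^2\leq\|M\|_{X\to X}\|M\|_{X'\to X'},
\end{equation}
and every $T$ as in \ref{it:nondeg} with non-degeneracy constant $c$ satisfies
\begin{equation}\label{eq:quartic}
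[X]_{\sq}\leq\big(27c^{-1}\|T\|_{X\to X}\big)^2,\qquad [X]_{\spa}\lesssim_d\big(c^{-1}\|T\|_{X\to X}\big)^4.
\end{equation}
\end{TheoremLetter}

The proof in \cite{Ni24} transfers the problem to a weighted $L^2$ space by a representation theorem of Kalton, Lorist and Weis \cite[Theorem~2.3.1]{KLW23}. It also uses Krivine's form of Grothendieck's inequality \cite{Kr74}, the sharp $A_2$ bound for sparse operators, and Theorem~\ref{thm:rutsky}. We use none of these, and we obtain Theorem~\ref{thm:rutsky} along the way. The implication \ref{it:nondeg}$\Rightarrow$\ref{it:square} comes from testing $T$ on a pair of explicit bounded martingales. The implication \ref{it:square}$\Rightarrow$\ref{it:sparse} comes from a single application of \ref{it:square}, to functions produced by Chebyshev's inequality and a maximization in $\R^n$.

Two recent works use related elementary devices. Jia and Yan \cite[Section~2]{JY26} combine averages over signs with an iteration to deduce $M:X\to X$ from the boundedness of the Maz'ya-Shaposhnikova maximal operator. Cao \cite[Section~5]{Ca26} uses random signs and translated cubes to obtain sparse estimates from multilinear Riesz transforms. The classical sources of our individual steps are given where those steps occur.

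\subsection{The exponent of the operator norm}
Theorem~\ref{thm:A} contains every assertion of \cite[Theorem~A]{Ni24} except one: the last estimate in \eqref{eq:quartic} is stated there with exponent $2$. That exponent arises because \cite[Proposition~3.4]{Ni24}, which bounds the Muckenhoupt constant by the square of the norm of $T$, is applied without the square. With the square restored, that argument also gives $4$. The statement itself has to be corrected, as our second result shows.

\begin{TheoremLetter}\label{thm:B}
Let $d=1$. In both statements below, $X$ is a weighted $L^2$ space, $T$ is linear and non-degenerate with constant $1$, and the implicit constants are absolute.
\begin{enumerate}[(a)]
\item\label{it:Ba} There is one operator $T$ such that for every integer $K\geq12$ some $X$ satisfies
\[
\|T\|_{X\to X}\lesssim K^{\frac12},\qquad[X]_{\spa}\gtrsim K^{\frac32}.
\]
\item\label{it:Bb} For every even $K\geq2$ there are $T$ and $X$ with
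\[
\|T\|_{X\to X}\lesssim K^{\frac12},\qquad[X]_{\spa}\gtrsim K^2.
\]
\end{enumerate}
\end{TheoremLetter}

By \ref{it:Ba}, the quadratic estimate fails even if its constant may depend on $T$. By \ref{it:Bb}, the exponent $4$ in \eqref{eq:quartic} cannot be lowered.

\subsection{Organization}
\begin{itemize}
\item Section~\ref{sec:prelim} collects the standard facts we use and proves a factorization lemma.
\item Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:A}.
\item Appendix~\ref{app} contains the examples for Theorem~\ref{thm:B}. They play no role in the proof of Theorem~\ref{thm:A}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Cubes are axis-parallel. For a function $u\geq0$ and a set $E$ we put $u(E):=\int_Eu\dd x$. We read $0/0$ as $0$. Subscripts on $\lesssim$ list the parameters on which the implicit constant may depend.

\subsection{Banach function spaces}
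We follow the conventions of \cite{LN24}. A Banach function space $X$ is a Banach space of measurable functions on $\R^d$ with two properties. First, $|g|\leq|f|$ and $f\in X$ imply $g\in X$ and $\|g\|_X\leq\|f\|_X$. Second, it is \emph{saturated}: each set of positive measure has a subset $E$ of positive measure with $\ind_E\in X$. Its K\"othe dual is normed by $\|g\|_{X'}:=\sup_{\|f\|_X\leq1}\int|fg|\dd x$.

We set $\|f\|_X=\infty$ for $f\notin X$. The Fatou property then says that $0\leq f_n\uparrow f$ implies $\|f_n\|_X\uparrow\|f\|_X$. It always holds for $X'$, and we assume it for $X$ throughout. By the Lorentz-Luxemburg theorem \cite[Theorem~71.1]{Za67}, every measurable $h\geq0$ then satisfies
\begin{equation}\label{eq:LL}
\|h\|_X=\sup\Big\{\int_{\R^d}hg\dd x:g\geq0,\ \|g\|_{X'}\leq1\Big\}.
\end{equation}

\subsection{Dyadic grids}
Two cubes of a dyadic grid are either nested or disjoint. We need two standard facts, for which we refer to \cite{LN19}.
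\begin{itemize}
\item \emph{The $3^d$-lattice theorem.} There are $3^d$ dyadic grids such that each cube $Q$ lies in a cube $\widehat{Q}$ of one of them with $|\widehat{Q}|\lesssim_d|Q|$.
\item \emph{Sparse domination.} If $T$ is a Calder\'on-Zygmund operator and $f\in L^\infty_c(\R^d)$, then $|Tf|\lesssim_T\sum_{i=1}^NA_{\mc{S}_i}f$ a.e.\ for some sparse collections $\mc{S}_i$, with $N\lesssim_d1$.
\end{itemize}
The second fact is used only for the known implication \ref{it:sparse}$\Rightarrow$\ref{it:cz}.

\subsection{Factorization}
The next lemma is a finite version of Lozanovskii's factorization $L^1=X\cdot X'$ \cite{Lo69}. We include the well-known variational proof, cf.\ \cite{JR76, Gi81}.

\begin{lemma}\label{lem:factor}
Let $E_1,\ldots,E_n$ be disjoint sets of finite positive measure with $\ind_{E_j}\in X'$, and let $p_1,\ldots,p_n>0$ have sum $1$. Then there are $f_1,g_1\geq0$ with $\|f_1\|_X\leq1$, $\|g_1\|_{X'}\leq1$ and
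\[
f_1(E_j)\,g_1(E_j)\geq\tfrac12p_j|E_j|,\qquad j=1,\ldots,n.
\]
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq\R^n$ be the closure of $\{(f(E_j))_{j=1}^n:f\geq0,\ \|f\|_X\leq1\}$. This set is compact and convex, and by saturation it contains a point with positive coordinates. Hence $\sum_jp_j\log t_j$ attains its maximum over $\Gamma$ at a point $t$ with positive coordinates. Differentiating along the segment from $t$ to any $s\in\Gamma$ gives $\sum_jp_js_j/t_j\leq1$. This says that $g_1:=\sum_j(p_j/t_j)\ind_{E_j}$ satisfies $\|g_1\|_{X'}\leq1$. Since $t\in\Gamma$, there is an $f_1\geq0$ with $\|f_1\|_X\leq1$ and $f_1(E_j)\geq\frac12t_j$ for all $j$.
\end{proof}

\section{The square function estimate}\label{sec:proof}

\subsection{From a non-degenerate operator to the square function}
We first prove \ref{it:square} with each output cube translated. This would also follow from Krivine's theorem, but the positivity in \eqref{eq:nondeg} allows a direct argument. As in the probabilistic proofs of Grothendieck's inequality, we need bounded substitutes for random sums. The recursion that provides them is the polarizing random walk of \cite{CHHL19}.

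\begin{proposition}\label{prop:shifted}
Let $T$ be linear, bounded on $X$, and non-degenerate with constant $c$. Let $Q_1,\ldots,Q_n$ be cubes, and let $P_j$ be one of the two translates of $Q_j$ in \eqref{eq:nondeg}. Then for all $0\leq f_j\in X$,
\[
\Big\|\Big(\sum_{j=1}^n\langle f_j\rangle_{Q_j}^2\ind_{P_j}\Big)^{\frac12}\Big\|_X\leq\frac{27}{c}\|T\|_{X\to X}\Big\|\Big(\sum_{j=1}^nf_j^2\Big)^{\frac12}\Big\|_X.
\]
\end{proposition}

\begin{proof}
By the Fatou property we may take $f_j$ bounded and supported in $Q_j$. Denote the square functions on the left and on the right by $H$ and $F$, and put
\[
a_j:=\frac{f_j}{3F},\qquad b_j:=\frac{\langle f_j\rangle_{Q_j}\ind_{P_j}}{3H},\qquad\text{so that}\quad\sum_ja_j^2\leq\frac19,\quad\sum_jb_j^2\leq\frac19.
\]
Let $\varepsilon_1,\ldots,\varepsilon_n$ be independent uniform random signs. Starting from $\phi_0=\psi_0=0$, define random functions on $\R^d$ by
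\begin{align*}
\alpha_j&:=a_j(1-|\phi_{j-1}|),&\phi_j&:=\phi_{j-1}+\varepsilon_j\alpha_j,\\
\beta_j&:=b_j(1-|\psi_{j-1}|),&\psi_j&:=\psi_{j-1}+\varepsilon_js_j\beta_j,
\end{align*}
where $s_j$ is a unimodular function with $s_jT(F\alpha_j)=|T(F\alpha_j)|$. By induction, $|\phi_j|\leq1$ and $|\psi_j|\leq1$, so that $0\leq\alpha_j\leq a_j$ and $0\leq\beta_j\leq b_j$.

The functions $\alpha_j$, $\beta_j$, $s_j$ depend only on $\varepsilon_1,\ldots,\varepsilon_{j-1}$. Hence, in a product of two of our sums, all terms with different indices have expectation zero. In particular, $\E|\phi_j|^2\leq\frac19$ and $\E|\psi_j|^2\leq\frac19$ pointwise, and therefore
\[
\E\big[\alpha_j(y)\beta_j(x)\big]\geq a_j(y)b_j(x)\big(1-\E|\phi_{j-1}(y)|-\E|\psi_{j-1}(x)|\big)\geq\tfrac13a_j(y)b_j(x).
\]
Let $g\geq0$ with $\|g\|_{X'}\leq1$. We use the same orthogonality, then \eqref{eq:nondeg} for the function $F\alpha_j\geq0$ supported in $Q_j$, and then the last display:
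\begin{align*}
\|T\|_{X\to X}\|F\|_X&\geq\Big|\E\int_{\R^d}T(F\phi_n)\,\psi_n\,g\dd x\Big|=\sum_j\E\int_{P_j}|T(F\alpha_j)|\,\beta_j\,g\dd x\\
&\geq c\sum_j\E\Big[\langle F\alpha_j\rangle_{Q_j}\int_{P_j}\beta_j\,g\dd x\Big]\\
&\geq\frac c3\sum_j\langle Fa_j\rangle_{Q_j}\int_{P_j}b_j\,g\dd x=\frac{c}{27}\int_{\R^d}Hg\dd x.
\end{align*}
Now apply \eqref{eq:LL}.
\end{proof}

\subsection{From the square function to sparse operators}
The following lemma splits one function into an $\ell^2$-sequence. Its stopping sets are of the kind used for the duality of tent spaces in \cite{CMS85}.

\begin{lemma}\label{lem:split}
Let $\mc{F}$ be a finite subset of a dyadic grid and let $E_Q\subseteq Q$, $Q\in\mc{F}$, be pairwise disjoint. Let $u\geq0$ satisfy $0<u(Q)<\infty$ for all $Q\in\mc{F}$. Then there are functions $u_Q\geq0$ with
\[
\sum_{Q\in\mc{F}}u_Q^2\leq2u^2,\qquad\int_Qu_Q\dd x\geq\tfrac12\big(u(Q)\,u(E_Q)\big)^{\frac12}.
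\]
\end{lemma}

\begin{proof}
Put
\[
\theta_Q:=\frac{u(E_Q)}{u(Q)},\qquad h_Q:=\sum_{R\in\mc{F},\,R\subseteq Q}\theta_R\ind_R,\qquad G_Q:=\{x\in Q:h_Q(x)\leq2\},
\]
and $u_Q:=\theta_Q^{1/2}u\ind_{G_Q}$. As $\int h_Qu\dd x=\sum_{R\subseteq Q}u(E_R)\leq u(Q)$, Chebyshev's inequality gives $u(G_Q)\geq\frac12u(Q)$, which is the second assertion. For the first, fix $x$. The cubes $R$ with $x\in G_R$ are nested, and if $Q$ is the largest of them, then $\sum_R\theta_R\ind_{G_R}(x)\leq h_Q(x)\leq2$.
\end{proof}

The lemma loses the factor $\theta_Q^{1/2}$, which is small when $u$ has little mass on $E_Q$. We repair this by adding mass there, as in one step of Rubio de Francia's iteration. The added mass is normalized by the very sum we want to bound, so that sum can be absorbed. Lemma~\ref{lem:factor} takes the place of the inequality $|E_Q|^2\leq w(E_Q)\,w^{-1}(E_Q)$ in the proof of the $A_2$ bound in \cite{CMP12}.

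\begin{proposition}\label{prop:main}
Suppose that $[X]_{\sq}<\infty$, and let $\mc{F}$ and $(E_Q)_{Q\in\mc{F}}$ be as in Lemma~\ref{lem:split}. If $f,g\geq0$ satisfy $\|f\|_X\leq1$ and $\|g\|_{X'}\leq1$, then
\[
B:=\sum_{Q\in\mc{F}}\langle f\rangle_Q\langle g\rangle_Q|E_Q|\leq2^{11}[X]_{\sq}^2.
\]
\end{proposition}

\begin{proof}
Condition \ref{it:square} for a single cube, together with saturation, shows that $\ind_Q\in X\cap X'$ for every cube $Q$. Thus the terms $m_Q:=\langle f\rangle_Q\langle g\rangle_Q|E_Q|$ are finite, and after discarding cubes we may assume that they are positive. Apply Lemma~\ref{lem:factor} to the sets $E_Q$ and the numbers $m_Q/B$, and put $u:=f+f_1$ and $v:=g+g_1$. Then $\|u\|_X\leq2$, $\|v\|_{X'}\leq2$, and
\[
u(Q)v(Q)\cdot u(E_Q)v(E_Q)\geq|Q|^2\langle f\rangle_Q\langle g\rangle_Q\cdot\frac{m_Q|E_Q|}{2B}=\frac{|Q|^2m_Q^2}{2B}.
\]
Split $u$ and $v$ by Lemma~\ref{lem:split}. The last display, the Cauchy-Schwarz inequality and \ref{it:square} give
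\begin{align*}
\frac{\sqrt B}{4\sqrt2}=\sum_{Q\in\mc{F}}\frac{m_Q}{4\sqrt{2B}}&\leq\sum_{Q\in\mc{F}}\langle u_Q\rangle_Q\int_Qv_Q\dd x\\
&\leq\Big\|\Big(\sum_{Q\in\mc{F}}\langle u_Q\rangle_Q^2\ind_Q\Big)^{\frac12}\Big\|_X\Big\|\Big(\sum_{Q\in\mc{F}}v_Q^2\Big)^{\frac12}\Big\|_{X'}\\
&\leq2[X]_{\sq}\|u\|_X\|v\|_{X'}\leq8[X]_{\sq}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We prove \ref{it:nondeg}$\Rightarrow$\ref{it:square}$\Rightarrow$\ref{it:sparse}, and then return from \ref{it:sparse} by two standard routes. Throughout, $f$ and $f_Q$ are nonnegative functions in $X$, and $g\geq0$ satisfies $\|g\|_{X'}\leq1$.

\medskip
\ref{it:nondeg}$\Rightarrow$\ref{it:square}. As in \cite[p.~211]{St93} and \cite[Proposition~3.4]{Ni24}, we translate and translate back. For $Q\in\mc{F}$ of side length $\ell$ let $Q^+:=Q+x_\ell$. Apply Proposition~\ref{prop:shifted} to pass from $(f_Q)$ to $(\langle f_Q\rangle_Q\ind_{Q^+})$. Apply it again, to the cubes $Q^+$ and their translates $Q^+-x_\ell=Q$, to pass from this sequence to $(\langle f_Q\rangle_Q\ind_Q)$. This gives $[X]_{\sq}\leq(27c^{-1}\|T\|_{X\to X})^2$.

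\medskip
\ref{it:square}$\Rightarrow$\ref{it:sparse}. Let $\|f\|_X\leq1$ and let $\mc{S}$ be sparse. By monotone convergence we may take $\mc{S}$ finite. Then
\[
\int_{\R^d}gA_{\mc{S}}f\dd x\leq2\sum_{Q\in\mc{S}}\langle f\rangle_Q\langle g\rangle_Q|E_Q|\lesssim_d\sum_{Q\in\mc{S}}\langle f\rangle_{\widehat{Q}}\langle g\rangle_{\widehat{Q}}|E_Q|.
\]
Sort the terms according to the grid of $\widehat{Q}$, and merge the sets $E_Q$ that share the same $\widehat{Q}$. Proposition~\ref{prop:main} bounds each of the $3^d$ resulting sums by $2^{11}[X]_{\sq}^2$. By \eqref{eq:LL}, we get $[X]_{\spa}\lesssim_d[X]_{\sq}^2$. Together with the previous step, this proves \eqref{eq:quartic}.

\medskip
\ref{it:sparse}$\Rightarrow$\ref{it:cz}$\Rightarrow$\ref{it:riesz}$\Rightarrow$\ref{it:nondeg}. The first implication is sparse domination and the second is trivial. For the third, $R_1$ satisfies \eqref{eq:nondeg} with $x_\ell=2\ell e_1$, since for $y\in Q$ and $x\in Q\pm x_\ell$ we have $\pm(x_1-y_1)\geq\ell$ and $|x-y|\lesssim_d\ell$.

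\medskip
\ref{it:sparse}$\Rightarrow$\ref{it:max}. Given a finite subset $\mc{F}$ of a dyadic grid, select its maximal cubes. Inside each selected cube, select the maximal cubes of $\mc{F}$ on which the mean of $f$ more than doubles, and repeat. The selected collection $\mc{S}$ is sparse, and $\langle f\rangle_Q\ind_Q\leq2A_{\mc{S}}f$ for all $Q\in\mc{F}$. The Fatou property and the $3^d$-lattice theorem now give $M:X\to X$. The same argument applies to $X'$, because $\int gA_{\mc{S}}f\dd x=\int fA_{\mc{S}}g\dd x$.

\medskip
\ref{it:max}$\Rightarrow$\ref{it:square}. This is the interpolation argument of \cite{Ni24}, written out. Put $F:=(\sum_Qf_Q^2)^{1/2}$. By the Cauchy-Schwarz inequality, $\langle f_Q\rangle_Q^2\leq\langle F\rangle_Q\langle f_Q^2/F\rangle_Q$. A second application of it gives
\begin{align*}
\Big(\int_{\R^d}g\Big(\sum_Q\langle f_Q\rangle_Q^2\ind_Q\Big)^{\frac12}\dd x\Big)^2
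&\leq\int_{\R^d}g\,MF\dd x\cdot\sum_Q\langle g\rangle_Q\int_Q\frac{f_Q^2}{F}\dd x\\
&\leq\int_{\R^d}g\,MF\dd x\cdot\int_{\R^d}F\,Mg\dd x.
\end{align*}
The right-hand side is at most $\|M\|_{X\to X}\|M\|_{X'\to X'}\|F\|_X^2$. By \eqref{eq:LL}, this proves \ref{it:square} and the remaining estimate in \eqref{eq:quadratic}.\qed

\appendix

\section{Optimality of the exponent}\label{app}

Here $d=1$ and $X=L^2(w\dd x)$, which is order-continuous and has the Fatou property. Let $\mc{D}_k$ be the set of standard dyadic intervals of length $2^k$. We call numbers $t_k\in2^k\Z$, $k\in\Z$, \emph{admissible} if $t_k>5\cdot2^k$ and the sets
\[
J_k:=\big\{z\in\R:\big||z|-t_k\big|\leq5\cdot2^k\big\}
\]
are pairwise disjoint. Let $r_k$ equal $1$ and $-1$ alternately on the dyadic intervals of length $2^{-n_k}$, where $n_k:=|3k+1|$. The integers $n_k$ are distinct and $n_k>|k|$. For $I\in\mc{D}_k$ put $\eta_I:=|I|^{-1/2}(3\cdot\ind_{3I}-\ind_{9I})$ and $I^\ast:=(I+t_k)\cup(I-t_k)$, and define
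\[
Tf:=\sum_{k\in\Z}r_kT_kf,\qquad T_kf:=2^{-\frac k2}\sum_{I\in\mc{D}_k}\Big(\int_\R f\eta_I\dd y\Big)\ind_{I^\ast}.
\]
The norm estimate below is a variant of the weighted square function inequality of Chang, Wilson and Wolff \cite{CWW85}.

\begin{lemma}\label{lem:T}
For admissible $(t_k)$, the operator $T$ is non-degenerate with constant $1$. If $w>0$ is constant on each interval of $\mc{D}_0$ and
\begin{equation}\label{eq:shiftedA1}
2^{-k}\int_{y+J_k}w\dd x\lesssim Kw(y),\qquad y\in\R,\ k\in\Z,
\end{equation}
then $\|T\|_{X\to X}\lesssim K^{1/2}$.
\end{lemma}

\begin{proof}
The kernel of $T_k$ vanishes unless $x-y\in J_k$. For $2^{k-1}<\ell\leq2^k$ take $x_\ell:=t_k$. Let $f\geq0$ be supported in an interval $Q$ of length $\ell$, and let $x\in Q\pm t_k$. The only term contributing to $Tf(x)$ is that of the interval $I\in\mc{D}_k$ containing $x\mp t_k$. As $Q\subseteq3I$, we get $|Tf(x)|=2^{1-k}\int f\dd y\geq\langle f\rangle_Q$.

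The function $\eta_I$ has mean zero. So for $|I|\leq|I'|$, the integral $\int\eta_I\eta_{I'}$ vanishes unless $9I$ contains a jump of $\eta_{I'}$, and it is always $O((|I|/|I'|)^{1/2})$. The Gram matrix therefore has bounded absolute row sums, which gives $\sum_I|\int f\eta_I|^2\lesssim\|f\|_{L^2}^2$. By \eqref{eq:shiftedA1}, there is a $K'\lesssim K$ with $c_I:=w(I^\ast)/|I|\leq K'w$ on $9I$ for all $I$. Hence
\[
\sum_{I:\,c_I>\lambda}\Big|\int_\R f\eta_I\dd y\Big|^2\lesssim\int_{\{K'w>\lambda\}}|f|^2\dd y,\qquad\lambda>0.
\]
Integrating in $\lambda$ yields $\sum_k\|T_kf\|_X^2\leq2\sum_Ic_I|\int f\eta_I|^2\lesssim K\|f\|_X^2$.

Finally, the functions $r_kT_kf$ are orthogonal in $X$. Indeed, if $n_j<n_k$, then $r_j$, $T_jf$, $T_kf$ and $w$ are constant on the dyadic intervals of length $2^{1-n_k}$, on which $r_k$ has mean zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{it:Ba}]
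Take $t_k:=32\cdot2^k$, so that $J_k=\{27\cdot2^k\leq|z|\leq37\cdot2^k\}$. These numbers are admissible and independent of $K$. Put
\[
G:=\bigcup_{j\geq0}[40\cdot2^j,50\cdot2^j),\qquad v(x):=(1+|\lfloor x\rfloor|)^{\frac1K-1},\qquad w:=v\ind_{\R\setminus G}+\frac vK\ind_G.
\]
For $y\notin G$, \eqref{eq:shiftedA1} follows from the elementary bound $Mv\lesssim Kv$. If $y\in[40\cdot2^j,50\cdot2^j)$, then every $x\in y+J_k$ satisfies $|x|\geq3\cdot2^j$, so $w(x)\lesssim v(y)=Kw(y)$. Thus \eqref{eq:shiftedA1} holds for all $y$, and $\|T\|_{X\to X}\lesssim K^{1/2}$.

Let $f:=\ind_{G\cap[0,4^K)}$ and let $\mc{S}$ be the sparse collection $\{[0,2^j):K<j\leq2K\}$. Then $\|f\|_X^2\leq K^{-1}v([0,4^K))\lesssim1$. The mean of $f$ over each interval of $\mc{S}$ is at least $\frac{10}{64}$, so $A_{\mc{S}}f\gtrsim K$ on $[0,2^K)$. This interval has $w$-measure $\gtrsim K$, since each $[32\cdot2^j,40\cdot2^j)$ with $0\leq j\leq K-6$ contributes $\gtrsim1$. Hence $\|A_{\mc{S}}f\|_X\gtrsim K^{3/2}\|f\|_X$.
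\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{it:Bb}]
Let $n:=K^2$, and let $L\geq1$ be an integer to be chosen. Take $t_k:=45\cdot2^{kL}$ for $1\leq k\leq n$, and $t_k:=32\cdot2^k$ otherwise. These are admissible, since $J_k\subseteq\{40\cdot2^{kL}\leq|z|\leq50\cdot2^{kL}\}$ for $1\leq k\leq n$. For $0\leq m\leq n$ put
\[
u_m(x):=\frac1{2^m+|x|}+Kh(x),\qquad h(x):=2^{-\frac n2}(2^n+|x|)^{-\frac12},
\]
and write $\Lambda_ku(y):=2^{-k}\int_{|x-y|\leq37\cdot2^k}u\dd x$. We have $\Lambda_kh\lesssim h$ for all $k$. For $k\geq1$ we also have $\Lambda_k[(1+|\cdot|)^{-1}](y)\lesssim k/(2^k+|y|)$, and this is $\lesssim nh(y)$ when $k>n$. As $u_m$ is comparable to a constant on intervals of length $2^m$, it follows that
\begin{equation}\label{eq:cases}
\Lambda_ku_m\lesssim\begin{cases}u_m&\text{if }k\leq m;\\K^2u_k&\text{if }m<k\leq n;\\Ku_m&\text{if }k>n.\end{cases}
\end{equation}

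For $\nu\in\Z^n$ let $m(\nu)$ be the largest $k$ with $\nu_k\neq0$, where $m(0):=0$. Put
\[
\lambda_\nu:=\prod_{k:\,\nu_k\neq0}K2^{-|\nu_k|},\qquad\tau_\nu:=\sum_{k=1}^n\nu_kt_k,\qquad W(x):=\sum_{\nu\in\Z^n}\lambda_\nu u_{m(\nu)}(x-\tau_\nu).
\]
The series converges uniformly, because $\sum_\nu\lambda_\nu<\infty$. The weight $w(x):=W(\lfloor x\rfloor)$ is comparable to $W$ with absolute constants, so it suffices to check \eqref{eq:shiftedA1} for $W$.

For $k\leq0$ and $k>n$, \eqref{eq:shiftedA1} is immediate from \eqref{eq:cases}. For $1\leq k\leq n$, its left-hand side is at most
\[
\sum_\pm\Lambda_kW(y\mp t_k)=\sum_\pm\sum_{\nu}\lambda_\nu\,\Lambda_ku_{m(\nu)}(y-\tau_{\nu\pm e_k}).
\]
Let $\mu:=\nu\pm e_k$. If $k>m(\nu)$, then $m(\mu)=k$ and $\lambda_\mu=\frac K2\lambda_\nu$. If $k\leq m(\nu)$, then $m(\mu)\leq m(\nu)$, so $u_{m(\nu)}\leq u_{m(\mu)}$, and moreover $\lambda_\nu\leq2K\lambda_\mu$. In both cases \eqref{eq:cases} gives
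\[
\lambda_\nu\,\Lambda_ku_{m(\nu)}\lesssim K\lambda_\mu u_{m(\mu)}.
\]
Summing over $\nu$ proves \eqref{eq:shiftedA1}. Hence $\|T\|_{X\to X}\lesssim K^{1/2}$, uniformly in $L$.

For each $\nu\neq0$ we have $|\tau_\nu|\to\infty$ as $L\to\infty$. By dominated convergence we can therefore fix $L$ such that $W([0,2^n))\leq u_0([0,2^n))+1\lesssim n$. Let $f:=\ind_{[0,2^n)}$ and $\mc{S}:=\{[0,2^j):\frac n2<j\leq n\}$. Then $\|f\|_X^2\lesssim n$, while $A_{\mc{S}}f=\frac n2$ on $[0,2^{n/2})$. Since $W\geq u_0$, this interval has $w$-measure $\gtrsim n$. Hence $[X]_{\spa}\gtrsim n=K^2$.
\end{proof}

\end{document}
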